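\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The random displacement model]{A short proof of localization for the random displacement model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
{\sl We give a short proof of the theorem of Klopp, Loss, Nakamura and Stolz that the random displacement model is spectrally and dynamically localized near the bottom of its spectrum. Both inputs of the multiscale analysis are read off from one inequality: the Neumann ground state energy of a single cell grows linearly as the potential leaves a corner. Lifshitz tails, the classification of minimizing configurations and the spectral shift function are not used. The proof works in every dimension and for a larger class of single-site potentials.}

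\section{Introduction}\label{sec:intro}

The {\it random displacement model} is the Schr\"odinger operator
\begin{equation}\label{eq:H}
H_\omega=-\Delta+V_\omega,\qquad V_\omega(x)=\sum_{i\in\Z^d}q(x-i-\omega_i),
\end{equation}
in $L^2(\R^d)$, with independent, identically distributed vectors $\omega_i\in\R^d$. Each lattice site carries a copy of the same potential $q$, called a bubble, and only the positions of the bubbles are random. Here is a concrete instance of what will be proved.

\begin{theorem}\label{thm:special}
Let $d\ge1$ and $0<r<1/2$. Let $q\in C^\infty(\R^d)$ be radial, of one sign, not identically zero, and supported in $\{|x|\le r\}$. If the $\omega_i$ are uniformly distributed on $[-\frac12+r,\frac12-r]^d$, then $H_\omega$ exhibits spectral and dynamical localization at the lower edge of its spectrum.
\end{theorem}

The model is difficult because $H_\omega$ is not monotone in $\omega$. In one dimension it was treated in \cite{BS,DSS}. In higher dimensions, localization was first obtained in a semiclassical regime by Klopp \cite{K93}, and later for small displacements in a periodic background by Ghribi and Klopp \cite{GhK}. Baker, Loss and Stolz \cite{BLS1} located the bottom of the spectrum for symmetric $q$. Building on this, Klopp, Loss, Nakamura and Stolz \cite{KLNS} proved localization for \eqref{eq:H} with no small parameter, for $d\ge2$ and $r<1/4$. Their argument is also presented in the survey \cite{KLNS2}, and we know of no other proof.

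We now state the assumptions. Fix $0<r<1/2$ and put
\[
m=\tfrac12-r,\qquad G=[-m,m]^d,\qquad \CC=\{-m,m\}^d .
\]
Thus $\CC$ is the set of corners of the closed cube $G$.
\begin{itemize}
\item[(A1)] The function $q\in C^\infty(\R^d)$ is real-valued, even in each coordinate, and supported in $[-r,r]^d$.
\item[(A2)] The common law $\mu$ of the $\omega_i$ satisfies $\CC\subset\supp\mu\subset G$. On some neighborhood $U$ of $\CC$ in $G$ it has a density $\rho$, which is $C^1$ up to $\partial G$.
\end{itemize}
Let $\Lambda_L(x)$ be the open cube of side $L$ centered at $x$, let $\Lambda_1=\Lambda_1(0)$, and let $\chi_x$ be the indicator function of $\Lambda_1(x)$. Under (A1) and (A2) the $i$-th bubble stays in the closure of its cell $\Lambda_1(i)$. By ergodicity, $\sigma(H_\omega)$ is almost surely equal to a fixed set $\Sigma$, and we write $E_0=\inf\Sigma$. Finally, let $E(a)$ be the lowest eigenvalue of
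\[
H(a)=-\Delta+q(\cdot-a)\quad\text{in }L^2(\Lambda_1)
\]
with Neumann boundary conditions.

\begin{theorem}\label{thm:main}
Let $d\ge1$. Assume {\rm(A1)}, {\rm(A2)}, and that $E(a)$ is not identically zero on $G$. Then there is an interval $I=[E_0,E_0+\delta]$, $\delta>0$, in which the spectrum of $H_\omega$ is almost surely pure point, with exponentially decaying eigenfunctions. Furthermore, for each $\zeta\in(0,1)$ there is $C<\infty$ with
\begin{equation}\label{eq:dyn}
\E\Big(\sup_{|g|\le1}\|\chi_x\,g(H_\omega)\chi_I(H_\omega)\chi_y\|_2^2\Big)\le Ce^{-|x-y|^\zeta},\qquad x,y\in\Z^d .
\end{equation}
The supremum runs over Borel functions $g:\R\to\mathbb C$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\end{theorem}

The main result of \cite{KLNS}, Theorem~1.2 there, is the case $d\ge2$, $r<1/4$, $U=G$. Theorem~\ref{thm:special} is also a special case, since a nonzero $q$ of one sign gives $E(a)\ne0$.

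As in \cite{KLNS}, we verify an initial length estimate and a Wegner estimate and then apply the general multiscale analysis of Germinet and Klein \cite{GK1}. Apart from textbook facts, the latter is the only result we quote. Let
\[
D(a)=\sum_{j=1}^d(m-|a_j|),\qquad a\in G,
\]
be the $\ell^1$-distance from $a$ to $\CC$. Both estimates will follow from the bound
\begin{equation}\label{eq:idea}
H_{\omega,L}\ge E_0+c\min_i D(\omega_i)
\end{equation}
for the restriction $H_{\omega,L}$ of $H_\omega$ to a box of $L^d$ cells.

We prove \eqref{eq:idea} in Section~\ref{sec:corners}. It expresses the principle of \cite{BLS1,KLNS} that ``bubbles tend to the corners''. We keep their strategy of second order perturbation theory, unique continuation and Neumann bracketing. However, we compute the second derivative of $E(a)$ only at critical points, where it is a single square and no eigenfunction expansion is needed.

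The main saving comes in Section~\ref{sec:initial}. In \cite{KLNS} the initial length estimate rests on a Lifshitz tail bound. That bound combines the uniqueness of the periodic minimizer \cite{BLS2}, the analysis of Klopp and Nakamura \cite{KN2}, and a comparison with a model whose bubbles all sit in corners. None of this is necessary. A corner has codimension $d$, so with high probability {\it none} of the $L^d$ bubbles comes within $L^{-3/2}$ of one. By \eqref{eq:idea} there is then a gap of order $L^{-3/2}$ above $E_0$, and any gap that exceeds $L^{-2}$ by a power of $L$ suffices. For the Anderson model this shortcut is well known under the extra hypothesis that the single-site law is thin at its edge; see Kirsch, Stollmann and Stolz \cite{KSS}. Our observation is that in the displacement model a bounded density already supplies the required thinness. The restrictions $d\ge2$ and $r<1/4$ entered \cite{KLNS} through \cite{BLS2}, and so they disappear.

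In Section~\ref{sec:wegner} we shrink all displacements by a factor $1-s$. By \eqref{eq:idea} this lifts the whole spectrum above $E_0+cms$, which forces every low eigenvalue to move upward at a definite speed. One integration by parts then gives a Wegner estimate. This last step is the method of Wegner \cite{W}, in the form with a vector field introduced by Klopp \cite{K95} and used in \cite{HK,GhK,KLNS}. Section~\ref{sec:conclusion} completes the proof and compares the results with those of \cite{KLNS}.

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Constants $C$ may change from line to line, but never depend on $\omega$ or $L$.

\section{The energy of a bubble near a corner}\label{sec:corners}

The aim of this section is \eqref{eq:idea}. It will follow from the next statement, which is due to \cite[Corollary~2.7]{KLNS}.

\begin{theorem}\label{thm:mono}
If $a\in G$ and $a_j>0$, then $\partial E/\partial a_j<0$ at $a$.
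\end{theorem}

\subsection{Regularity}
The lowest eigenvalue of $H(a)$ is simple, and $a\mapsto q(\cdot-a)$ is a smooth map from $\R^d$ to $L^\infty(\Lambda_1)$. By standard perturbation theory, $E(a)$ and the positive normalized ground state $u=u_a\in H^1(\Lambda_1)$ are smooth functions of $a\in\R^d$. By (A1), $E$ is even in each $a_j$.

For $a\in G$ the potential $V=q(\cdot-a)$ vanishes to infinite order on $\partial\Lambda_1$. Repeated reflection in the faces of $\Lambda_1$ therefore extends $u$ to a periodic solution of a Schr\"odinger equation on $\R^d$ with smooth potential. In particular, $u$ is smooth and strictly positive on $\overline{\Lambda_1}$. We will often use that a positive Neumann eigenfunction on a box is necessarily the ground state.

\subsection{The second derivative at a critical point}
It suffices to treat $j=1$. A prime denotes $\partial/\partial a_1$, while $\partial_1=\partial/\partial x_1$. Let $S_\pm$ be the faces $x_1=\pm\frac12$ of $\Lambda_1$.

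\begin{lemma}\label{lem:second}
Let $a\in G$ and $E'(a)=0$. Then $E''(a)\le0$. If $E''(a)=0$, then $\partial_1^2u=0$ on $S_-$.
\end{lemma}

\begin{proof}
On real functions in $H^1(\Lambda_1)$ consider the nonnegative form
\[
Q(f,h)=\int_{\Lambda_1}\nabla f\cdot\nabla h+(V-E)fh .
\]
Differentiate the identity $Q(u,f)=0$ in $a_1$. Since $V'=-\partial_1V$, we get
\begin{equation}\label{eq:uprime}
Q(u',f)=\int(\partial_1V+E')\,uf,\qquad f\in H^1(\Lambda_1).
\end{equation}
The choice $f=u$ gives $E'=-\int(\partial_1V)u^2$. Differentiating once more and integrating by parts,
\begin{equation}\label{eq:Epp}
E''=\int(\partial_1^2V)u^2-2\int(\partial_1V)uu'=-2\int(\partial_1V)\,uw,
\qquad w:=u'+\partial_1u .
\end{equation}

Next, $(-\Delta+V-E)\partial_1u=-(\partial_1V)u$. On the faces $x_k=\pm\frac12$ with $k\ne1$ we have $\partial_k\partial_1u=\partial_1\partial_ku=0$. So Green's formula gives
\[
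Q(\partial_1u,f)=-\int(\partial_1V)uf+\int_{S_+}f\,\partial_1^2u-\int_{S_-}f\,\partial_1^2u .
\]
Adding \eqref{eq:uprime} and using $E'=0$, we obtain
\begin{equation}\label{eq:Qw}
Q(w,f)=\int_{S_+}f\,\partial_1^2u-\int_{S_-}f\,\partial_1^2u,\qquad f\in H^1(\Lambda_1).
\end{equation}
As $\partial_1u$ vanishes on $S_\pm$, this shows $Q(w,\partial_1u)=0$. Hence, by \eqref{eq:Epp} and \eqref{eq:uprime},
\[
E''=-2Q(u',w)=-2Q(w,w)\le0 .
\]
If $Q(w,w)=0$, then $Q(w,f)=0$ for all $f$ by the Cauchy--Schwarz inequality. Taking $f=(\frac12-x_1)\partial_1^2u$ in \eqref{eq:Qw} gives $\partial_1^2u=0$ on $S_-$.
\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $a\in G$ with $a_1\ge0$. Then $\partial_1^2u$ does not vanish identically on $S_-$.
\end{lemma}

\begin{proof}
We assume that it does, and show that $E\equiv0$ on $G$, contrary to our hypothesis. On $S_-$ the eigenvalue equation becomes $-\sum_{k\ge2}\partial_k^2u=E(a)u$. So $u|_{S_-}$ is a positive eigenfunction of the Neumann Laplacian on $S_-$. It follows that $E(a)=0$ and that $u$ equals a constant $\kappa>0$ on $S_-$. (For $d=1$ the equation simply reads $0=E(a)u$.)

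The box $B=a+[-r,r]^d$ contains $\supp V$ and, since $a_1\ge0$, does not meet $S_-$. The function $u-\kappa$ is harmonic in $\Lambda_1\setminus B$ and has zero Cauchy data on $S_-$. Thus $u=\kappa$ on the component of $\Lambda_1\setminus B$ adjacent to $S_-$. For $d\ge2$ there is no other component. For $d=1$ there may be a second one, on which $u$ is affine, and hence constant by the Neumann condition. In all cases $\nabla u=0$ on $\Lambda_1\setminus B$.

Each face of $B$ either borders $\Lambda_1\setminus B$ or lies in $\partial\Lambda_1$, so the normal derivative of $u$ vanishes on $\partial B$. Thus $u|_B$ is the Neumann ground state of $-\Delta+V$ on $B$, with energy $0$. Being unique, it has the reflection symmetries of $V$. Of any two opposite faces of $B$, at least one borders the region where $u=\kappa$. Therefore $u=\kappa$ on all of $\partial B$.

Now let $b\in G$. Translate $u|_B$ by $b-a$ and extend it to $\Lambda_1$ by the constant $\kappa$. The result is a positive eigenfunction of $H(b)$ with eigenvalue $0$. Hence $E(b)=0$.
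\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Regard $E$ as a function of $a_1\in[0,m]$, with the other coordinates fixed. By the two lemmas, $E''<0$ at every zero of $E'$. By symmetry $E'(0)=0$, so $E'<0$ immediately to the right of $0$. At a first zero of $E'$ in $(0,m]$ we would have $E''\ge0$. So there is none.
\end{proof}

\subsection{From one cell to many}
For even $L$ and $x\in\Z^d+(\frac12,\dots,\frac12)$, the box $\Lambda_L(x)$ consists of $L^d$ cells $\Lambda_1(i)$. Let $H_{\omega,L}$ be the Dirichlet restriction of $H_\omega$ to such a box. We omit the center $x$, which does not affect the distribution. Sums and minima over $i$ refer to the cells of the box.

\begin{corollary}\label{cor:key}
There is $c>0$ such that, for all even $L$ and all $\omega\in G^{\Z^d}$,
\begin{equation}\label{eq:key}
H_{\omega,L}\ge E_0+c\min_iD(\omega_i).
\end{equation}
\end{corollary}

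\begin{proof}
Put $a^*=(m,\dots,m)$ and $E_*=E(a^*)$. By Theorem~\ref{thm:mono} and compactness, all partial derivatives of $E$ are at most $-2c<0$ on $[m/2,m]^d$. For $a\in[0,m]^d$ the midpoint $\frac12(a+a^*)$ lies in this smaller cube. So Theorem~\ref{thm:mono} gives
\[
E(a)\ge E\big(\tfrac12(a+a^*)\big)\ge E_*+cD(a).
\]
By symmetry, $E(a)\ge E_*+cD(a)$ for all $a\in G$. Splitting the quadratic form into cells,
\[
\int|\nabla\psi|^2+V_\omega|\psi|^2\ \ge\ \sum_iE(\omega_i)\int_{\Lambda_1(i)}|\psi|^2 .
\]
This proves \eqref{eq:key} with $E_*$ in place of $E_0$. Applied on $\R^d$, it also shows $E_0\ge E_*$.

For the reverse inequality we argue as in \cite{BLS1}. The reflected extension $u$ of $u_{a^*}$ is positive and periodic. It solves $H_{\omega^*}u=E_*u$, where $\omega_i^*=((-1)^{i_1}m,\dots,(-1)^{i_d}m)$. Take a real $\xi\in C_0^\infty(\R^d)$, $\xi\ne0$, and set $\xi_n=\xi(\cdot/n)$. Then
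\[
\langle\xi_nu,(H_{\omega^*}-E_*)\xi_nu\rangle=\|u\nabla\xi_n\|^2\le Cn^{-2}\|\xi_nu\|^2 .
\]
The Rayleigh quotient of $\xi_nu$ for $H_\omega$ depends continuously on finitely many $\omega_i$, and $\omega_i^*\in\supp\mu$. Hence $\inf\sigma(H_\omega)\le E_*+2Cn^{-2}$ with positive probability. Since $n$ is arbitrary, $E_0\le E_*$.
\end{proof}

\section{An initial length estimate}\label{sec:initial}

For $L\in6\N$, let $A_L=\Lambda_{L/3}(x)$ be the core of the box $\Lambda_L(x)$, and let $\Gamma_L=\Lambda_{L-1}(x)\setminus\Lambda_{L-3}(x)$ be its boundary belt.

\begin{proposition}\label{prop:initial}
There are $c_1>0$ and $C<\infty$ such that the following holds for all large $L\in6\N$. With probability at least $1-CL^{-d/2}$, one has $E_0\notin\sigma(H_{\omega,L})$ and
\[
\|\chi_{\Gamma_L}(H_{\omega,L}-E_0)^{-1}\chi_{A_L}\|\le CL^{3/2}e^{-c_1L^{1/4}} .
\]
\end{proposition}

\begin{proof}
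The set $\{D<t\}$ is covered by $2^d$ cubes of side $t$ at the corners of $G$. So (A2) gives $\mu(D<t)\le Ct^d$ for small $t$, and therefore
\[
\PP\big(\min_iD(\omega_i)<L^{-3/2}\big)\le CL^dL^{-3d/2}=CL^{-d/2}.
\]
Outside this event, \eqref{eq:key} says that $H_{\omega,L}-E_0\ge\gamma:=cL^{-3/2}$.

What remains is the Combes--Thomas argument \cite{CT}. Let $\psi=(H_{\omega,L}-E_0)^{-1}\chi_{A_L}f$ and $\varphi=\sqrt{\gamma/2}\,\dist(\cdot,A_L)$. Then $|\nabla\varphi|^2\le\gamma/2$, and $\varphi=0$ on $A_L$. In the sense of quadratic forms,
\begin{align*}
\|e^\varphi\psi\|\,\|f\|&\ge\operatorname{Re}\langle e^{2\varphi}\psi,(H_{\omega,L}-E_0)\psi\rangle\\
&=\langle e^\varphi\psi,(H_{\omega,L}-E_0)e^\varphi\psi\rangle-\|e^\varphi\psi\nabla\varphi\|^2
\ \ge\ \tfrac\gamma2\|e^\varphi\psi\|^2 .
\end{align*}
For large $L$ we have $\dist(\Gamma_L,A_L)\ge L/4$. Hence $\|\chi_{\Gamma_L}\psi\|\le\frac2\gamma e^{-\sqrt{\gamma/2}\,L/4}\|f\|$, which is the claim.
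\end{proof}

\section{The Wegner estimate}\label{sec:wegner}

\begin{theorem}\label{thm:wegner}
There are $\delta_0>0$ and $C<\infty$ such that, for all $\lambda\le E_0+\delta_0$, all $\varepsilon>0$ and all even $L$,
\[
\PP\big(\dist(\lambda,\sigma(H_{\omega,L}))\le\varepsilon\big)\le C\varepsilon L^{2d}.
\]
\end{theorem}

Choose $t_0>0$ and a smooth function $\eta:G\to[0,1]$, with compact support in $U$, such that $\eta=1$ on $\{D\le t_0\}$. If $U=G$, as in \cite{KLNS}, one may take $\eta\equiv1$. Define
\[
X(a)=-\eta(a)\,a,\qquad \mathcal X=\sum_iX(\omega_i)\cdot\nabla_{\omega_i},\qquad W_\omega=\mathcal XV_\omega .
\]
The vector field $\mathcal X$ pulls the bubbles toward the centers of their cells, and $W_\omega$ is the resulting derivative of the potential. The next lemma takes the place of \cite[Proposition~4.3]{KLNS}.

\begin{lemma}\label{lem:speed}
There is $\delta_0>0$, independent of $\omega$ and $L$, such that $\langle\psi,W_\omega\psi\rangle\ge cm/4$ for every normalized eigenfunction $\psi$ of $H_{\omega,L}$ with eigenvalue at most $E_0+2\delta_0$.
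\end{lemma}

\begin{proof}
For $0<s\le\min(1,t_0/m)$ put $\omega_i^s=\omega_i+sX(\omega_i)\in G$. If $\eta(\omega_i)=1$, then $D(\omega_i^s)=(1-s)D(\omega_i)+sdm\ge sm$. Otherwise $D(\omega_i^s)\ge D(\omega_i)>t_0\ge sm$. Each cell contains just one bubble, so Taylor's formula gives $\|V_{\omega^s}-V_\omega-sW_\omega\|_\infty\le Cs^2$ on the box. Applying \eqref{eq:key} to $\omega^s$, we find
\[
H_{\omega,L}+sW_\omega\ge H_{\omega^s,L}-Cs^2\ge E_0+cms-Cs^2 .
\]
Fix $s$ with $Cs\le cm/2$, put $\delta_0=cms/8$, and take the expectation value in $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
We may assume $\varepsilon\le\delta_0/2$, since otherwise the bound is trivial. Choose a smooth nonincreasing function $f:\R\to[0,4\varepsilon]$ with $f=0$ on $[\lambda+2\varepsilon,\infty)$ and $-f'\ge1$ on $[\lambda-\varepsilon,\lambda+\varepsilon]$. Let $F(\omega)=\tr f(H_{\omega,L})$. Since $V_\omega$ is uniformly bounded, comparison with the Dirichlet Laplacian shows that $H_{\omega,L}$ has at most $CL^d$ eigenvalues below $E_0+2\delta_0$. Thus
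\begin{equation}\label{eq:F}
0\le F\le C\varepsilon L^d .
\end{equation}
Let $(\lambda_n,\psi_n)$ be the eigenvalues and orthonormal eigenfunctions of $H_{\omega,L}$. By first order perturbation theory, $F$ is $C^1$ and $\mathcal XF=\tr\big(f'(H_{\omega,L})W_\omega\big)$. So Lemma~\ref{lem:speed} gives
\begin{equation}\label{eq:XF}
-\mathcal XF=\sum_n|f'(\lambda_n)|\,\langle\psi_n,W_\omega\psi_n\rangle\ge\frac{cm}4\,\#\{n:|\lambda_n-\lambda|\le\varepsilon\}.
\end{equation}
Now fix all variables except $\omega_i=a$. The field $X$ is supported in $U$, and $\rho X\in C^1(G)$. The divergence theorem and \eqref{eq:F} yield
\[
\Big|\int_GX\cdot\nabla_aF\,d\mu\Big|
=\Big|\int_{\partial G}F\rho X\cdot\nu\,dS-\int_GF\operatorname{div}(\rho X)\,da\Big|\le C\varepsilon L^d,
\]
where $\nu$ is the outer normal. Integrating over the other variables and summing over the $L^d$ cells gives $|\E(\mathcal XF)|\le C\varepsilon L^{2d}$. Together with \eqref{eq:XF}, this proves the theorem.
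\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Multiscale analysis and the proof of Theorem~\ref{thm:main}}
We use the bootstrap multiscale analysis of \cite{GK1} in the following form; see also \cite[Theorem~5.4 and Section~6]{Klein}. The general theorem has four further hypotheses, called (SLI), (EDI), (NE) and (SGEE) there. They hold for every Schr\"odinger operator with a uniformly bounded potential; see \cite[Appendix~A]{GK2}.

\begin{theorem}[Germinet and Klein]\label{thm:GK}
Let $H_\omega=-\Delta+V_\omega$ be $\Z^d$-ergodic, with almost sure spectrum $\Sigma$. Assume that $V_\omega$ is uniformly bounded, and that its restrictions to sets farther apart than some fixed distance are independent. Let $H_{\omega,L}$ be the Dirichlet restriction to $\Lambda_L(0)$. Let $J$ be an open interval, $E_0\in J\cap\Sigma$, $b\ge1$ and $\theta>bd$. Suppose that
\begin{itemize}
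\item[(i)] there is $C$ such that $\PP(\dist(\lambda,\sigma(H_{\omega,L}))\le\varepsilon)\le C\varepsilon L^{bd}$ for all $\lambda\in J$, $0<\varepsilon\le1$ and $L\in2\N$;
\item[(ii)] for arbitrarily large $L\in6\N$,
\[
\PP\big(E_0\notin\sigma(H_{\omega,L})\text{ and }\|\chi_{\Gamma_L}(H_{\omega,L}-E_0)^{-1}\chi_{A_L}\|\le L^{-\theta}\big)>1-841^{-d}.
\]
\end{itemize}
Then there is $\delta>0$ such that, almost surely, $H_\omega$ has pure point spectrum with exponentially decaying eigenfunctions in $I=[E_0-\delta,E_0+\delta]$. Moreover, \eqref{eq:dyn} holds on $I$ for every $\zeta\in(0,1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:GK} to the translate of \eqref{eq:H} by $(\frac12,\dots,\frac12)$, so that its boxes are the unions of cells considered above. Ergodicity, boundedness and independence at a distance are clear. Theorem~\ref{thm:wegner} gives (i) with $b=2$ and $J=(E_0-\delta_0,E_0+\delta_0)$. Proposition~\ref{prop:initial} gives (ii) for every $\theta$. Translating back, we obtain the spectral statement, and also \eqref{eq:dyn} for unit cubes with half-integer centers. Up to a null set, $\Lambda_1(x)$ is covered by $2^d$ such cubes, each centered within distance $1/2$ of $x$ in the maximum norm. So \eqref{eq:dyn} holds as stated, with a larger constant.
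\end{proof}

\subsection{Comparison with earlier results}
(i) Besides localization, \cite{KLNS} proves two results on the integrated density of states near $E_0$: a Lifshitz tail bound and H\"older continuity. We bypass these and do not reprove them. The second requires a Wegner estimate that is linear in the volume. Ours is quadratic in the volume, though linear in $\varepsilon$.

(ii) Section~\ref{sec:initial} uses only that $\mu(D<t)\le Ct^\tau$ for some $\tau>d/2$, with $L^{-3/2}$ replaced by $L^{-\beta}$ for $d/\tau<\beta<2$. This condition fails for some of the singular laws mentioned in the closing remarks of \cite{KLNS}, such as the uniform law on a cross in the plane. Those laws lie outside Theorem~1.2 of \cite{KLNS}, and our argument does not cover them.

(iii) For $d=1$, spectral localization at all energies is known \cite{BS,DSS}. Theorem~\ref{thm:main} gives the dynamical bound \eqref{eq:dyn} on an interval that includes the edge $E_0$. The behavior at $E_0$ is very different for the symmetric Bernoulli law on $\{-m,m\}$, which violates (A2). In that case the integrated density of states is not even H\"older continuous at $E_0$ \cite{BLS2}.

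\end{document}
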